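# Densities of one-dimensional BSDEs from the comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mastrolia, Possamaï and Réveillac gave criteria for the marginals $Y_t$ and $Z_t$ of a quadratic BSDE to have densities, together with non-Gaussian bounds on these densities. We give short proofs of all three results. We do not differentiate the BSDE, and we use neither the Bouleau–Hirsch criterion nor the Nourdin–Viens formula. The two criteria follow from one comparison lemma, applied to first and to second differences. The bounds follow from a change of variables. Two points of the original statements need correction, as we show by examples.

## 1. Introduction

### 1.1. Setting

Let $W$ be a real Brownian motion with augmented filtration $(\mathcal F_s)$, and consider
$$
\begin{aligned}
dX_s&=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s, & X_0&\in\mathbb R,\\
dY_s&=-h(s,X_s,Y_s,Z_s)\,ds+Z_s\,dW_s, & Y_T&=g(X_T).
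\end{aligned}\tag{1}
$$
As in [MPR], $b$ and $\sigma$ are continuous and $C^1$ in $x$ with bounded derivatives, and $|\sigma|\ge c>0$. The functions $g,h$ are Borel and satisfy one of the following conditions.

* **(L)** $g$ has polynomial growth, $h(\cdot,0,0,0)\in L^2$, and $h$ is $K$-Lipschitz in each of $x,y,z$.
* **(Q)** $g$ and $h(\cdot,\cdot,0,0)$ are bounded, and
$$|h(s,x,y,z)-h(s,x,y',z')|\le K|y-y'|+K(1+|z|+|z'|)|z-z'|.$$

Solutions $(Y,Z)$ are taken in the usual class $\mathcal C$. This is $\mathbb S^2\times\mathbb H^2$ under (L) and $\mathbb S^\infty\times\mathbb H^2_{\rm BMO}$ under (Q).

Fix $t\in(0,T]$. Let $(X^x,Y^x,Z^x)$ solve (1) on $[t,T]$ with $X^x_t=x$, and put $u(x)=Y_t^x$. We use three standard facts.

* **(F1)** The solutions exist and are unique, and their norms are locally bounded in $x$. The flow $X^x_s$ is continuous in $(s,x)$. The function $u$ is deterministic, and $Y_t=u(X_t)$. See [EPQ, Ko, Ku, Zh].
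* **(F2)** For $s>0$, $X_s$ has a strictly positive density [FP, BRS]. Positivity is used only in §6, to translate the hypotheses of [MPR].
* **(F3)** The stochastic exponential of a continuous BMO martingale is a uniformly integrable martingale [Ka, Theorem 2.3].

Since $Z$ is defined only $ds\otimes d\mathbb P$-a.e., a statement about $Z_t$ needs a choice of version. As in [MPR], $Z_t$ means the classical version
$$Z_t=\sigma(t,X_t)\,u'(X_t).$$
We assume no regularity of $u$: the proof shows that this derivative exists almost surely.

### 1.2. Results

Call a Borel set $A$ *reachable* if $\mathbb P(X_T\in A\mid\mathcal F_t)>0$ a.s. By the Markov property, this means that $\mathbb P(X_T^x\in A)>0$ for $\mathrm{Law}(X_t)$-almost every $x$.

**Theorem A.** *Assume (Q) or (L). Suppose that $g$ is nondecreasing, that $h$ is nondecreasing in $x$ for $s\in[t,T]$, and that $\{x: g'(x)\text{ exists and is positive}\}$ is reachable. Then $Y_t$ has a density.*

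Below, $D$ is the Malliavin derivative, $r^-=\max(-r,0)$, and $0\cdot\infty=0$.

**Theorem B.** *Assume (Q) or (L). Suppose that there are constants $0<a\le\bar a$ and $\bar b\ge0$ with the following properties.*

* **(B1)** *For each $s$, $X_s\in\mathbb D^{2,2}$, with $a\le D_rX_s\le\bar a$ and $0\le D^2_{r,r'}X_s\le\bar b$ for a.e. $r,r'<s$.*
* **(B2)** *$g\in C^1$, $g'$ is locally absolutely continuous, and $a^2g''\ge\bar b\,\sup (g')^-$ a.e.*
* **(B3)** *$h$ is nondecreasing in $x$. Either $h(s,\cdot)$ is convex, or $g'\ge0$ and $h(s,\cdot)$ is convex along every line whose direction $(p,q,r)$ has $pq\ge0$.*
* **(B4)** *The set $\{x: g''(x)\text{ exists and }a^2g''(x)>\bar b\,g'(x)^-\}$ is reachable.*

*Then $Z_t$ has a density.*

**Corollary B′.** *Let $g$ and $h_1(s,x,y)$ be $C^1$ with bounded derivatives, and assume (B1)–(B4) with $h_1$ in place of $h$. Let $h_2(s,z)$ be $C^1$ and convex in $z$, of quadratic or any other growth. Then (1) with $h=h_1+h_2$ has exactly one solution with bounded $Z$, and $Z_t$ has a density.*

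**Theorem C.** *Let $v:\mathbb R\to\mathbb R$ be a $C^1$ bijection with inverse $w$. Suppose that, for some $K\ge1$ and $\alpha,\kappa,\beta\ge0$,*
$$K^{-1}(1+|x|)^{-\alpha}\le v'(x)\le K(1+|x|)^\kappa,\qquad 1+|w(y)|\le K(1+|y|)^\beta .$$
*Put $\mu=\mathbb E\,v(W_t)$, $p=\alpha\beta$, $\gamma=\kappa\beta$ and $L=K[K(1+|\mu|)^\beta]^{\max(\alpha,\kappa)}$. Then $v(W_t)$ has a density $\rho$, and for every $y$, with $r=|y-\mu|$,*
$$
\begin{aligned}
\rho(y)&\le\frac{L(1+r)^p}{\sqrt{2\pi t}}\exp\Big(\frac{w(\mu)^2}{2t}-\frac1{2tL^2}\int_0^r\frac{s\,ds}{(1+s)^{2\gamma}}\Big),\\
\rho(y)&\ge\frac{(1+r)^{-\gamma}}{L\sqrt{2\pi t}}\exp\Big(-\frac{w(\mu)^2}{t}-\frac{2L^2}{t}\int_0^r s(1+s)^{2p}\,ds\Big).
\end{aligned}
$$

When $X=W$, Theorem C applies to $Y_t$ with $v=u$ and to $Z_t$ with $v=u'$.

### 1.3. Relation to the original statements

We use the numbering of the arXiv version of [MPR]. In §6 we check the following implications.

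* Theorem A gives Theorem 4.3, the quadratic criterion for $Y$.
* Theorem B gives Theorems 3.13 and 4.7, the Lipschitz and quadratic criteria for $Z$.
* Theorem C gives the estimates in Theorem 5.4, Corollary 5.5 and Theorem 5.6.

There are two qualifications, and §7 shows that neither can be avoided.

1. [MPR] asks only that $g$ be once or twice differentiable almost everywhere, and then applies the chain rule. We read this as requiring $g$, respectively $g$ and $g'$, to be locally absolutely continuous. Theorem 4.3 is false if downward jumps are allowed. Theorem 4.7 is false if concave kinks are allowed, as its authors intended. Under our reading Theorem 4.7 is true, but its hypotheses cannot be met, because they force a bounded $g$ to be convex and nonconstant. Corollary B′ supplies a non-vacuous quadratic criterion.
2. Theorem C has the same exponents as [MPR] but its own explicit constants. The constants printed in Theorem 5.4 are not valid in general.

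We do not revisit the Lipschitz criteria for $Y$ that [MPR] takes from [AK], or the variants under its assumption (M).

### 1.4. Earlier proofs, and what is new

Antonelli and Kohatsu-Higa [AK] treated $Y$ for Lipschitz drivers. Aboura and Bourguin [AB] treated $Z$ for drivers linear in $z$.

The proofs in [MPR] rest on Malliavin differentiability of quadratic BSDEs [AIR] and the Bouleau–Hirsch criterion. For $Z$ they also need second Malliavin derivatives and $C^{1,2}$ regularity of the decoupling field. The estimates use the Nourdin–Viens formula.

Later extensions also differentiate the BSDE [M, LM] or use that formula [FW]. Olivera and Shamarova [OS] obtain Gaussian bounds through classical parabolic theory. Bourguin and Schwarz [BS] remove the sign conditions for $Y$ when $\nabla_xh(s,x,y,0)=0$. They combine Bouleau–Hirsch with unique continuation and backward uniqueness, and their theorem does not contain the criteria above.

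Several ingredients below are known. Linearization, and averaging solutions to obtain convexity, come from [EPQ]. The BMO form of linearization is in [HIM]. Monotone data are used in [RR] to determine the sign of $Z$. But strict monotonicity of $u$ does not give a density, because $u'$ may still vanish on a set of positive measure, as [MPR, Remark 4.6] points out.

The new step is Lemma 2(ii), which closes this gap. If the difference between a supersolution and the solution is $o(\varepsilon^k)$ at time $t$, then it is $o(\varepsilon^k)$ in probability at time $T$. The linearization weights need not converge; their logarithms need only be bounded in $L^1$. So no differentiability theory for BSDEs is needed, and Theorems A and B hold for nondifferentiable drivers. Malliavin derivatives appear only in Lemma 3, because hypothesis (B1) on the forward process is phrased with them.

## 2. Two lemmas

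The first lemma is classical.

**Lemma 1.** *Let $\varphi$ be nondecreasing and let $\xi$ have a density. If $\varphi'(\xi)>0$ a.s., then $\varphi(\xi)$ has a density.*

*Proof.* For an interval $I$, the set $\varphi^{-1}(I)$ is an interval and $\int_{\varphi^{-1}(I)}\varphi'\le|I|$. Covering a null set $N$ by intervals gives $\int_{\varphi^{-1}(N)}\varphi'=0$. Hence $\varphi^{-1}(N)\cap\{\varphi'>0\}$ is null. ∎

Call $(\bar Y,\bar Z)\in\mathcal C$ a *supersolution at $x$* if, on $[t,T]$,
$$d\bar Y_s=-H_s\,ds+\bar Z_s\,dW_s,\qquad H_s\ge h(s,X^x_s,\bar Y_s,\bar Z_s),\qquad \bar Y_T\ge g(X_T^x).$$
Its *gap* is $\Delta=\bar Y-Y^x$.

**Lemma 2.** *(i) Every gap is nonnegative.*

*(ii) Let $(\bar Y^\varepsilon,\bar Z^\varepsilon)$ be supersolutions at $x$, with $\bar Z^\varepsilon$ bounded in $\mathbb H^2$. If $\varepsilon^{-k}\,\mathbb E\Delta_t^\varepsilon\to0$ as $\varepsilon\downarrow0$, then $\varepsilon^{-k}\Delta^\varepsilon_T\to0$ in probability.*

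*Proof.* Put $\zeta=\bar Z-Z^x$. Let $\lambda=K$ under (L), and $\lambda=K(1+|\bar Z|+|Z^x|)$ under (Q). Then $d\Delta=-F\,ds+\zeta\,dW$ with $F\ge-K|\Delta|-\lambda|\zeta|$. Define $\Gamma>0$ by
$$\Gamma_t=1,\qquad d\Gamma=-\Gamma\,(K\operatorname{sgn}\Delta\,ds+\lambda\operatorname{sgn}\zeta\,dW).$$
The drift of $\Gamma\Delta$ is $-\Gamma(F+K|\Delta|+\lambda|\zeta|)\le0$.

The process $\Gamma\Delta$ is of class (D). Under (L), both factors are in $\mathbb S^2$. Under (Q), $\Delta$ is bounded and (F3) applies. So $\Gamma\Delta$ is a supermartingale with nonnegative terminal value, which proves (i). Moreover,
$$\mathbb E[\Gamma_T\Delta_T]\le\mathbb E\Delta_t,\qquad \mathbb E|\log\Gamma_T|\le KT+\|\lambda\|_{\mathbb H^2}+\tfrac12\|\lambda\|_{\mathbb H^2}^2 .$$
In (ii), the first inequality gives $\varepsilon^{-k}\Gamma^\varepsilon_T\Delta^\varepsilon_T\to0$ in $L^1$. The second shows that $1/\Gamma^\varepsilon_T$ is bounded in probability. Their product therefore tends to $0$ in probability. ∎

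## 3. Proof of Theorem A

Subtracting the two forward equations gives $X^{x+\varepsilon}-X^x=\varepsilon J^\varepsilon$, where
$$J^\varepsilon_s=\exp\Big(\int_t^s(\tilde b-\tfrac12\tilde\sigma^2)\,dr+\int_t^s\tilde\sigma\,dW\Big)$$
and $\tilde b,\tilde\sigma$ are difference quotients of $b,\sigma$. These are uniformly bounded, so $J_T^\varepsilon$ and $1/J_T^\varepsilon$ are bounded in probability.

For $\varepsilon>0$ we have $X^{x+\varepsilon}>X^x$, so $(Y^{x+\varepsilon},Z^{x+\varepsilon})$ is a supersolution at $x$. By Lemma 2(i), $u$ is nondecreasing, and hence differentiable almost everywhere.

Suppose that $u'(x)=0$. Lemma 2(ii) with $k=1$ gives
$$\frac{g(X_T^x+\varepsilon J_T^\varepsilon)-g(X_T^x)}{\varepsilon J^\varepsilon_T}=\frac{\Delta^\varepsilon_T}{\varepsilon}\cdot\frac1{J_T^\varepsilon}\longrightarrow0\quad\text{in probability.}$$
On the event that $g'(X_T^x)$ exists, the left side tends to it in probability. Hence $\mathbb P(g'(X_T^x)>0)=0$.

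By reachability, such points $x$ form a null set for the law of $X_t$. Since $X_t$ has a density, it follows that $u'(X_t)>0$ a.s. Lemma 1 now applies to $Y_t=u(X_t)$. ∎

## 4. Proof of Theorem B

Let $f$ solve $f'=\sigma(t,f)$ with $f(0)=0$. It is a $C^1$ diffeomorphism of $\mathbb R$. Put
$$U=u\circ f,\qquad \Theta=f^{-1}(X_t),\qquad \xi_s(\theta)=X_s^{f(\theta)}.$$
Then $\Theta$ has a density, and $Z_t=U'(\Theta)$ whenever either side is defined. Write
$$\delta^2_\varepsilon\varphi(\theta)=\varphi(\theta+\varepsilon)+\varphi(\theta-\varepsilon)-2\varphi(\theta).$$

We first restate (B1) in terms of differences. This step is trivial when $X=W$.

**Lemma 3.** *Under (B1), almost surely, for all $s\in[t,T]$, $\theta\in\mathbb R$ and $\varepsilon>0$,*
$$a\varepsilon\le\xi_s(\theta+\varepsilon)-\xi_s(\theta)\le\bar a\varepsilon,\qquad 0\le\delta_\varepsilon^2\xi_s(\theta)\le\bar b\varepsilon^2.\tag{2}$$

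*Proof.* For $n>1/t$, let $k_n=n\mathbf 1_{[t-1/n,t]}$. Write $F^{n,\theta}$ for the functional $F$ evaluated at $W+\theta\int_0^\cdot k_n$. For $F\in\mathbb D^{1,2}$,
$$F^{n,\theta}-F=\int_0^\theta\langle DF,k_n\rangle^{n,r}\,dr\quad\text{a.s.}$$
This is the chain rule for cylindrical $F$, and it passes to the limit by the Cameron–Martin theorem. Apply it to $X_s$ and to $\langle DX_s,k_n\rangle$. Since $k_n\ge0$ and $\int k_n=1$, the map $\theta\mapsto X_s^{n,\theta}$ satisfies the inequalities (2).

The process $X^{n,\theta}$ solves the forward equation with the extra drift $\theta k_n\sigma$. By Gronwall's lemma it is bounded in $\mathbb S^2$, uniformly in $n$. Thus $\eta_n(r)=X^{n,\theta}_{t-(1-r)/n}$, for $0\le r\le1$, satisfies
$$\eta_n(r)=X_t+\theta\int_0^r\sigma(t,\eta_n(q))\,dq+e_n(r),\qquad \sup|e_n|\to0\text{ in probability}.$$
Indeed, $e_n$ consists of $X_{t-1/n}-X_t$, the integrals of $b\,ds$ and $\sigma\,dW$ over a time at most $1/n$, and the error from freezing the time argument of the continuous function $\sigma$.

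Without $e_n$, the solution of this equation is $f(\Theta+\theta r)$. So Gronwall's lemma gives $X_t^{n,\theta}\to f(\Theta+\theta)$ in probability. There is no extra drift after time $t$, so $X_s^{n,\theta}\to\xi_s(\Theta+\theta)$ in probability.

Thus (2) holds at $\Theta+\theta$, almost surely, for a countable dense set of $(s,\theta,\varepsilon)$. Continuity of the flow finishes the proof. ∎

**Step 1: the average of two solutions is a supersolution.** Fix $\theta$ and $\varepsilon>0$. Let $(X^\pm,Y^\pm,Z^\pm)$ be the solutions started from $f(\theta\pm\varepsilon)$, and let $(\bar X,\bar Y,\bar Z)$ be their average. By (2), $X^+\ge X^-$ and $\bar X\ge\xi(\theta)$. If $g'\ge0$, then also $Y^+\ge Y^-$ by Lemma 2(i). So in either case of (B3),
$$\tfrac12\sum_\pm h(s,X^\pm_s,Y^\pm_s,Z^\pm_s)\ge h(s,\bar X_s,\bar Y_s,\bar Z_s)\ge h(s,\xi_s(\theta),\bar Y_s,\bar Z_s).$$

For the terminal condition, write $\xi=\xi_T(\theta)$ and $G(r)=g(\xi+r)-g(\xi)-g'(\xi)r$. The function $G$ is convex with its minimum at $0$. By (2),
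$$
\begin{aligned}
2(\bar Y_T-g(\xi))&=G(X_T^+-\xi)+G(X_T^--\xi)+g'(\xi)\,\delta^2_\varepsilon\xi_T(\theta)\\
&\ge\delta^2_{a\varepsilon}g(\xi)-\bar b\varepsilon^2g'(\xi)^- .
\end{aligned}\tag{3}
$$
The right side is nonnegative by (B2). Hence $(\bar Y,\bar Z)$ is a supersolution at $f(\theta)$, and its gap at time $t$ is $\frac12\delta_\varepsilon^2U(\theta)$.

**Step 2: conclusion.** By Lemma 2(i), $U$ is midpoint convex. It is locally bounded, so it is convex. Its right derivative $\varphi$ is nondecreasing, and $Z_t=\varphi(\Theta)$ a.s.

Suppose that $\varphi'(\theta)=0$. Then
$$\delta^2_\varepsilon U(\theta)=\int_0^\varepsilon\big(\varphi(\theta+r)-\varphi(\theta-r)\big)\,dr=o(\varepsilon^2).$$
By Lemma 2(ii) with $k=2$, the right side of (3) divided by $\varepsilon^2$ tends to $0$ in probability. Where $g''(\xi)$ exists, it tends to $a^2g''(\xi)-\bar b\,g'(\xi)^-$. So $X_T^{f(\theta)}$ almost surely misses the set in (B4).

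By reachability, $\varphi'(\Theta)>0$ a.s., and Lemma 1 applies. ∎

### Proof of Corollary B′

Let $K$ bound the derivatives of $g$ and $h_1$, and put $R=\bar a(K+1)e^{KT}$. Replace $h_2(s,\cdot)$ outside $[-R,R]$ by its tangent lines at $\pm R$. The new equation satisfies (L) and the hypotheses of Theorem B. We show that its solution has $|Z|\le R$, so that it also solves the original equation.

Given $\theta$ and $\theta'$, put $d=\bar a|\theta-\theta'|$ and $m(s)=d\,((K+1)e^{K(T-s)}-1)$. Then $m(T)=Kd$ and $-m'=K(d+m)$. By (2), the pair $(Y^{f(\theta')}+m,\,Z^{f(\theta')})$ is a supersolution at $f(\theta)$. Hence $U$ is $R$-Lipschitz.

This holds for every starting time in $(0,T]$. For $C^1$ data with bounded space derivatives, $Z_s=(\sigma\,\partial_xu)(s,X_s)$, where $u(s,\cdot)$ is the function $u$ for starting time $s$ [MZ, Theorem 3.1]. So $|Z|\le R$. Finally, two solutions with bounded $Z$ solve a common Lipschitz equation, and therefore coincide. ∎

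For example, the corollary covers $X=W$, $g(x)=\sqrt{1+x^2}$ and $h=\log(1+e^{x+y})+z^2/2$.

## 5. Proof of Theorem C

By a change of variables,
$$\rho(y)=\frac{w'(y)}{\sqrt{2\pi t}}\,e^{-w(y)^2/2t}.\tag{4}$$
Since $w'=1/v'(w)$ and $1+|y|\le(1+|\mu|)(1+r)$,
$$L^{-1}(1+r)^{-\gamma}\le w'(y)\le L(1+r)^p.\tag{5}$$
Work on one side of $\mu$, and put $E(r)=|w(y)-w(\mu)|$, so that $E'(r)=w'(y)$. The lower bound in (5) is nonincreasing in $r$ and the upper bound is nondecreasing. Therefore
$$L^{-1}r(1+r)^{-\gamma}\le E(r)\le Lr(1+r)^p.$$
Multiply by (5) and integrate:
$$L^{-2}\int_0^r\frac{s\,ds}{(1+s)^{2\gamma}}\le\frac{E(r)^2}2\le L^2\int_0^rs(1+s)^{2p}\,ds .$$
Insert this and (5) into (4), using $\frac12E^2-w(\mu)^2\le w(y)^2\le2E^2+2w(\mu)^2$. ∎

**Remark.** We also have $|y|\le C(1+|w(y)|)^{1+\kappa}$. So (4) and (5) give, for large $|y|$,
$$c|y|^{2/(1+\kappa)}\le-\log\rho(y)\le C|y|^{2\beta}.$$
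For the example $Y_t=W_t^3+6(1-t)W_t$, $t<1$, of [MPR], both exponents equal $2/3$. The lower bound on $\rho$ in [MPR] always has an exponent greater than $2$.

## 6. Recovering the statements of [MPR]

By (F2), the support of $X_T$ is $\mathbb R$, and "$\mathrm{Law}(X_T)$-a.e." means "Lebesgue-a.e.". The growth and Lipschitz assumptions of the criteria below imply our (L) or (Q).

**Theorem 4.3.** Its hypothesis (Q+) says that $g'\ge0$ a.e., that $g'>0$ a.e. on a reachable set, and that $h_x\ge0$ on $[t,T]$. So Theorem A applies. The hypothesis (Q−) has the opposite signs, and reduces to (Q+) on passing to $(-Y,-Z)$.

**Theorems 3.13 and 4.7.** These assume (B1) and
$$h_x,h_{xx},h_{yy},h_{zz},h_{xy}\ge0,\qquad h_{xz}=h_{yz}=0,\qquad\text{and either }h_{xy}=0\text{ or }g'\ge0 .$$
The second derivative of $h$ in direction $(p,q,r)$ is then $h_{xx}p^2+2h_{xy}pq+h_{yy}q^2+h_{zz}r^2$, so (B3) holds. Theorem 4.7 also assumes $h_y\ge0$, which we do not need.

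Let $m_1,m_2$ be the infima of $g',g''$ over $\mathbb R$, and $m_1^A,m_2^A$ their infima over a reachable set $A$. Let $\eta=(T-t)\inf_{[t,T]\times\mathbb R^3} h_{xx}$. The remaining hypotheses are
$$
\begin{aligned}
\mathbf 1_{\{m_2<0\}}m_2\bar a^2+\mathbf 1_{\{m_1<0\}}m_1\bar b+(\mathbf 1_{\{m_2\ge0\}}m_2+\eta)a^2&\ge0,\\
\mathbf 1_{\{m^A_2<0\}}m^A_2\bar a^2+\mathbf 1_{\{m_1<0\}}m^A_1\bar b+(\mathbf 1_{\{m^A_2\ge0\}}m^A_2+\eta)a^2&>0.
\end{aligned}\tag{6}
$$
Since $h$ grows at most linearly in $x$, we have $\eta=0$. The first line then forces $m_2\ge0$ and $a^2m_2\ge\bar b\,m_1^-$, which is (B2).

Next, $m_2^A>0$. This follows from the first line if $\bar b\,m_1^->0$, and from the second line otherwise. So the inequality in (B4) holds at the points of $A$ where $g'\ge0$. At the points of $A$ where $g'<0$, the second line gives
$$a^2g''+\bar bg'\ge a^2m_2^A+\bar b\,m_1^A>0.$$
Thus (B4) holds, and Theorem B applies.

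**Theorem 5.4, Corollary 5.5 and Theorem 5.6.** Write $\overline\alpha_\phi$ and $\underline\alpha_\phi$ for the upper and lower polynomial growth exponents of a function $\phi$. Theorem 5.4 assumes
$$0<\underline\alpha_v<\infty,\qquad \overline\alpha_{v'}<\infty,\qquad 0<1/v'\le K(1+|x|^{\tilde\alpha}).$$
For $0<q<\underline\alpha_v$ we have $|v(x)|\ge|x|^q$ for large $|x|$, so $\overline\alpha_w\le1/\underline\alpha_v$. Hence Theorem C applies with $\alpha=\tilde\alpha$, $\kappa=\overline\alpha_{v'}+\varepsilon$ and $\beta=\overline\alpha_w+\varepsilon'$, for any $\varepsilon,\varepsilon'>0$.

Put $m=\mathbb E|v(W_t)-\mu|$. The quantities $1+|x+\mu|^q$ and $(1+|x|)^q$ are comparable. So for $M$ small and $M'$ large, and for all $y$,
$$
\begin{aligned}
\rho(y)&\le\frac{m(1+|y|^{2p})}{2Mt}\exp\Big(-\frac1{M't}\int_0^{y-\mu}\frac{x\,dx}{1+|x+\mu|^{2\gamma}}\Big),\\
\rho(y)&\ge\frac{m}{2M't(1+|y|^{2\gamma})}\exp\Big(-\frac1{Mt}\int_0^{y-\mu}x(1+|x+\mu|^{2p})\,dx\Big).
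\end{aligned}\tag{7}
$$
These are the bounds of Theorem 5.4.

If moreover $\overline\alpha_{v'}<\underline\alpha_v$, then small $\varepsilon,\varepsilon'$ give $\gamma<1$. Theorem C then yields, for all $y$,
$$\frac{c}{1+|y|^\gamma}\,e^{-C|y-\mu|^{2p+2}}\le\rho(y)\le C(1+|y|^p)\,e^{-c|y-\mu|^{2-2\gamma}}.$$
Up to the constants, this gives Corollary 5.5. With $v=u$ or $v=u'$ it gives Theorem 5.6, with $p_1=2-2\gamma$ and $p_2=p$.

The display of Theorem 5.6 uses one letter $C_2$ where Corollary 5.5 has the two constants $M$ and $M'$. To obtain that literal form, take $y_0>0$ with $|y_0-\mu|\ge2$ and $C_2=|y_0-\mu|^{2p_2+2}$, then choose $p_2$ large and finally $C_1$ small.

## 7. Why the qualifications are needed

This section is not used in the proofs above. In all three examples $X=W$.

**Example 1: Theorem 4.3 fails if $g$ may jump down.** Let $T=3$. Let $g(x)=x$ for $|x|<1$ and $g(x)=-\operatorname{sgn}x$ otherwise. Then $g'=\mathbf 1_{(-1,1)}$ a.e.

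Put $G(s,x)=\mathbb E\,g(x+W_{3-s})$, and let $p_\tau$ be the $N(0,\tau)$ density. For $\tau=3-s\ge1$,
$$
\begin{aligned}
G_x(s,x)&=\int_{-1}^1p_\tau(x-y)\,dy-2p_\tau(x-1)-2p_\tau(x+1)\\
&\le2p_\tau(x)\cosh(x/\tau)\,(1-2e^{-1/(2\tau)})<0 .
\end{aligned}
$$
So $h(s,x)=-\mathbf 1_{[1,2]}(s)\,G(s,x)$ is bounded, smooth in $x$ and increasing in $x$. Thus (Q+) holds literally. But $G(s,W_s)$ is a martingale, so $Y_1=G(1,W_1)-G(1,W_1)=0$.

**Example 2: Theorems 3.13 and 4.7 fail if $g$ may have concave kinks.** Let $g$ be $2\pi$-periodic and equal to $x^2$ on $[-\pi,\pi]$. It is bounded and Lipschitz, and $g''=2$ a.e. With $a=\bar a=1$ and $\bar b=0$, both lines of (6) hold. We construct a driver $h(s,y)$ that is $C^2$, convex, nondecreasing and uniformly Lipschitz in $y$, and for which $Z_1$ has an atom.

With $T_n$ the Chebyshev polynomials,
$$v(x):=\mathbb E\,g(x+W_2)=V(\cos x),\qquad V=\frac{\pi^2}3+4\sum_{n\ge1}\frac{(-1)^ne^{-n^2}}{n^2}\,T_n .$$
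The function $V$ is smooth. Since $|T_n'|\le n^2$ on $[-1,1]$, we have $V'<0$ there. Hence $\cos x$ is a smooth function of $v(x)\in I:=V([-1,1])$, and therefore so are $v'(x)^2$ and $v''(x)$.

We have $v'>0$ on $(0,\pi)$ and $v''(\pi)=V'(-1)<0$. Choose a nondegenerate compact interval $J$ on which $v'>0>v''$. The inverse of $v|_J$ has positive first and second derivatives. Extend it to a smooth function $\Psi$ on $I$ with the same property. For large $N$, the function $\psi=N\Psi-\mathrm{id}$ satisfies $\psi',\psi''>0$ on $I$, and $v+\psi(v)=Nx$ on $J$.

Let $T=3+\varepsilon$, and set $h=0$ for $s\notin[1,1+\varepsilon]$; [MPR] does not require continuity of $h$ in time. For $s\in[1,1+\varepsilon]$, put $r=(1+\varepsilon-s)/\varepsilon$ and
$$\hat u(s,x)=v(x)+r\psi(v(x)).$$
Then $\frac12\hat u_{xx}=B(r,v(x))$, where $B$ is smooth on $[0,1]\times I$ and does not depend on $\varepsilon$. Let $q_r=(\mathrm{id}+r\psi)^{-1}$. On the range of $\hat u(s,\cdot)$, define
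$$h(s,y)=\varepsilon^{-1}\psi(q_r(y))-B(r,q_r(y)).$$
This choice gives $\hat u_s+\frac12\hat u_{xx}+h(s,\hat u)=0$.

The first two derivatives of $\psi\circ q_r$ are $\psi'/(1+r\psi')$ and $\psi''/(1+r\psi')^3$, evaluated at $q_r$. Both are bounded below by a positive constant. So $h_y,h_{yy}>0$ for small $\varepsilon$. Extend $h$ to all $y$ by letting $h_{yy}$ fall linearly to zero over a sufficiently short interval on each side.

All the literal hypotheses of both theorems now hold. Since $Y_{1+\varepsilon}=v(W_{1+\varepsilon})$, Itô's formula gives $Y_s=\hat u(s,W_s)$ and $Z_s=\hat u_x(s,W_s)$ on $[1,1+\varepsilon]$. Thus $Z_1=N$ on the event $\{W_1\in J\}$, which has positive probability.

**Example 3: the printed constants.** Take $v(x)=x+x^3$ and $t=T$. The constant $M'$ printed in Theorem 5.4 does not depend on $T$. At $y=\mu=0$, the lower bound in (7) would give
$$(2\pi T)^{-1/2}\ge\frac{\mathbb E|W_T|^3}{2M'T},$$
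which is false for large $T$.

## References

* **[AB]** O. Aboura, S. Bourguin, *Density estimates for solutions to one dimensional backward SDE's*, Potential Anal. 38 (2013); arXiv:1109.5381.
* **[AIR]** S. Ankirchner, P. Imkeller, G. dos Reis, *Classical and variational differentiability of BSDEs with quadratic growth*, Electron. J. Probab. 12 (2007).
* **[AK]** F. Antonelli, A. Kohatsu-Higa, *Densities of one-dimensional backward SDEs*, Potential Anal. 22 (2005).
* **[BRS]** V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, *Positive densities of transition probabilities of diffusion processes*, Theory Probab. Appl. 53 (2009), 194–215.
* **[BS]** S. Bourguin, D. C. Schwarz, *Densities for scalar-valued BSDEs via unique continuation and backward uniqueness*, arXiv:2610.02106 (2026).
* **[EPQ]** N. El Karoui, S. Peng, M.-C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance 7 (1997).
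* **[FP]** N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010).
* **[FW]** X. Fan, J.-L. Wu, *Density estimates for the solutions of backward stochastic differential equations driven by Gaussian processes*, arXiv:1805.12486.
* **[HIM]** Y. Hu, P. Imkeller, M. Müller, *Utility maximization in incomplete markets*, Ann. Appl. Probab. 15 (2005).
* **[Ka]** N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.
* **[Ko]** M. Kobylanski, *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. 28 (2000).
* **[Ku]** H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
* **[LM]** R. Likibi Pellat, O. Menoukeu Pamen, *Density analysis for coupled forward-backward SDEs with non-Lipschitz drifts and applications*, arXiv:2309.08061.
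* **[M]** T. Mastrolia, *Density analysis of non-Markovian BSDEs and applications to biology and finance*, arXiv:1602.06101.
* **[MPR]** T. Mastrolia, D. Possamaï, A. Réveillac, *Density analysis of BSDEs*, Ann. Probab. 44 (2016), 2817–2857; arXiv:1402.4416.
* **[MZ]** J. Ma, J. Zhang, *Representation theorems for backward stochastic differential equations*, Ann. Appl. Probab. 12 (2002).
* **[OS]** C. Olivera, E. Shamarova, *Gaussian density estimates for solutions of fully coupled forward-backward SDEs*, arXiv:1807.11448.
* **[RR]** G. dos Reis, R. J. N. dos Reis, *A note on comonotonicity and positivity of the control components of decoupled quadratic FBSDE*, arXiv:1301.4370.
* **[Zh]** J. Zhang, *Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory*, Springer, 2017.
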